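\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp Dirichlet heat kernel estimates]{Sharp estimates of Dirichlet heat kernels for unimodal L\'evy processes without lower scaling}
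\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the transition density of a pure jump isotropic unimodal L\'evy process killed outside a smooth open set. The L\'evy density is subject to an upper scaling condition but to no lower one, so the intensity of small jumps may be low or may oscillate. The earlier upper and lower bounds of Cho, Kang and Kim need further hypotheses and have different constants in their exponents. Our bounds match. They hold for bounded times under a condition on the boundary which is optimal for each process, and for all times in bounded $C^{1,\mathrm{Dini}}$ sets. They show that, when the intensity of small jumps is low, the boundary factor is not the product of the survival probabilities. We also prove a conjecture of Bogdan, Grzywny and Ryznar on the mean exit time of an isotropic L\'evy process from a ball.
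\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}

Let $Y$ be a symmetric L\'evy process in $\R^d$ with transition density $p(t,x-y)$, and let $\tau_D$ be its exit time from an open set $D$. The Dirichlet heat kernel $p_D(t,x,y)$ is the density of $\P_x(Y_t\in dy,\,\tau_D>t)$. Survival probabilities and Green functions are integrals of it. Closed formulas are rare, so one looks for \emph{sharp} estimates, that is, upper and lower bounds whose ratio is a constant.

Chen, Kim and Song \cite{CKS10} found such estimates for isotropic stable processes in $C^{1,1}$ open sets. Bogdan, Grzywny and Ryznar \cite{BGR10} put them in the form
\begin{equation}\label{e:fact}
p_D(t,x,y)\asymp \P_x(\tau_D>t)\,\P_y(\tau_D>t)\,p(t,x-y),\qquad t\le T.
\end{equation}
This was extended to unimodal processes with scaling indices in $(0,2)$ in \cite{BGR14b,CKS14}, and to more general Markov processes in \cite{GKK20,CKSV20,CS25}. For the index $2$, see \cite{KM18}. For operators of a fixed positive order, rougher boundaries are treated in \cite{CS25,Gr24,GR26,SW25}. In particular, Cho and Song \cite{CS25,CSab} identified $C^{1,\mathrm{Dini}}$ as the right class of sets for the stable process.

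All of these works need a positive lower scaling index. This rules out L\'evy densities $\nu(x)=|x|^{-d}\ell(|x|^{-1})$ with $\ell$ slowly varying, such as those of geometric stable processes. Green functions in this range were estimated in \cite{KM14}. In the whole space, Grzywny, Ryznar and Trojan \cite{GRT19} gave sharp estimates of $p(t,x)$ for bounded slowly varying $\ell$ and small $t$ and $|x|$. They remarked that a unified estimate for slowly varying symbols may be difficult to find.

The closest earlier work is that of Cho, Kang and Kim \cite{CKK}, which contains the best Dirichlet heat kernel estimates known to us in this range. They take $D$ of class $C^{1,1}$. They assume two-sided weak scaling of $\ell$ with a possibly negative lower index, monotonicity of $-\nu'(r)/r$, and that $\ell$ is either bounded or almost increasing. For bounded $\ell$ they place $p_D(t,x,y)$ between constant multiples of
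\begin{equation}\label{e:old}
\P_x(\tau_D>t)\,\P_y(\tau_D>t)\;t\,\nu(|x-y|)\,e^{-c\,t\,h(|x-y|)}
\end{equation}
with two different values of $c$, where $h$ is the Pruitt function. The ratio of these bounds tends to infinity as $y\to x$. Their estimates for unbounded $\ell$, and their large time estimates when $\ell\to0$, have gaps of the same kind.

In this paper we close these gaps with one formula (Theorems \ref{t:main} and \ref{t:large}). We also remove the lower scaling, the condition on $\nu'$, and the boundedness or monotonicity of $\ell$. The formula appears to be new for $D=\R^d$ as well. It shows that \eqref{e:fact} is false for slowly varying $\ell$, and that no choice of $c$ makes \eqref{e:old} sharp in that case (Corollary \ref{c:main} and Remark \ref{r:main}).

The proof has two parts. First, we give each jump $z$ a \emph{level}, uniformly distributed in $(0,\nu(z))$, and split the path at the jump of lowest level. This refines Meyer's construction \cite{Me75} and expresses $p_D$ exactly through a family of truncated processes. Second, we estimate the survival probabilities of all these processes with the same constants. The barriers of \cite{BGR15,CKK} rely on a Harnack inequality, so we use the Wiener--Hopf factorization instead, as in the half-line estimates of \cite{KMR13,BGR15}, and keep track of the displacement parallel to the boundary. We then compare the boundary with a hyperplane on dyadic scales. That device is classical, and \cite{GR26} has a recent nonlocal version. The outcome, Theorem \ref{t:surv}, holds for every isotropic L\'evy process when $d\ge2$.

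The last two sections treat the Green function, the optimality of our condition on the boundary, and an example.

\medskip
\noindent{\bf Notations}: We write $a\wedge b$, $a\vee b$ and $a_+$ for the minimum, the maximum and the positive part. The relation $f\asymp g$ means that $f/g$ lies between two positive constants. The letter $c$ stands for a positive constant which may differ at each occurrence. Points of $\R^d$ are written $y=(\wt y,y_d)$, and $e_d=(\wt 0,1)$. We set $B_r=B(0,r)$ and $\delta_D(x)=\dist(x,D^c)$, with $\delta_{\R^d}=\infty$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Setup}

A \emph{modulus} is a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\begin{defn}\label{d:set}
A non-empty open set $D\subset\R^d$ is $C^{1,\omega}$ with localization radius $R_0$ if every $Q\in\partial D$ is the origin of an orthonormal coordinate system in which
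\[
D\cap B_{R_0}=\{y\in B_{R_0}:y_d>\Gamma(\wt y)\}
\]
for a continuous function $\Gamma$ with $|\Gamma(\wt y)|\le|\wt y|\,\omega(|\wt y|)$. If $d=1$, we take $\Gamma=0$ and $\omega=0$. We call $D$ a $C^{1,\mathrm{Dini}}$ set if $\int_0^1\omega(s)s^{-1}ds<\infty$, that is, if $\int_0^1\log(1/s)\,d\omega(s)<\infty$.
\end{defn}

Throughout, $Y$ is a pure jump isotropic unimodal L\'evy process. Its L\'evy density $\nu(z)=\nu(|z|)$ is non-increasing in $|z|$, and we take it to be right continuous, with $\nu(0)=\infty$. Put
\[
K(r)=r^{-2}\int_{|z|<r}|z|^2\nu(z)dz,\qquad L(r)=\int_{|z|\ge r}\nu(z)dz,\qquad h=K+L.
\]
Our standing assumption is the following.

\smallskip
\noindent{\bf (U)} $\nu$ is strictly positive, $\int\nu(z)dz=\infty$, and $K(r)\le C_0r^d\nu(r)$ for $0<r\le1$.

\smallskip
\noindent Two further conditions concern the tail of $\nu$ and the modulus of the boundary.

\smallskip
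\noindent{\bf (T)} $\nu(r)\le C_1\nu(2r)$ for $r\ge1$.

\smallskip
\noindent{\bf (M)} $\int_0^1\log(2+h(s))\,d\omega(s)<\infty$.

\begin{remark}
Condition (A) of \cite{CKK} implies {\bf (U)}, because the upper scaling index of $\ell$ there is less than $2$. Condition (C) of \cite{CKK} implies {\bf (T)}. Their conditions (B), (S-1), (S-2), (L-1), (L-2) and (D) have no counterpart here. Since $h(s)\le h(1)s^{-2}$ for $s\le1$, every Dini modulus satisfies {\bf (M)}. The $C^{1,1}$ sets correspond to linear $\omega$.
\end{remark}

\subsection{Main results}

For $a\ge0$ and $0<r\le\infty$ define
\[
m(a)=\int_{\R^d}(\nu(z)\wedge a)\,dz,\qquad h_a(r)=\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)(\nu(z)-a)_+\,dz .
\]

\begin{thm}\label{t:main}
Assume {\bf (U)}. Let $D$ be a $C^{1,\omega}$ open set with localization radius $R_0$, where $\omega$ satisfies {\bf (M)}. Let $T,R_1\in(0,\infty)$. Then, for $0<t\le T$ and $x,y\in D$ with $|x-y|\le R_1$,
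\begin{equation}\label{e:main}
p_D(t,x,y)\asymp t\int_0^{\nu(|x-y|)}\frac{e^{-tm(a)}\,da}{\sqrt{1+th_a(\delta_D(x))}\,\sqrt{1+th_a(\delta_D(y))}} .
\end{equation}
The constants depend only on $d,\nu,\omega,R_0,T$ and $R_1$. If {\bf (T)} holds, we may take $R_1=\infty$.
\end{thm}

Both sides may be infinite when $x=y$. For $D=\R^d$ the theorem reads
\begin{equation}\label{e:free}
p(t,x)\asymp t\int_0^{\nu(|x|)}e^{-tm(a)}\,da .
\end{equation}

For bounded $D$, let $\lambda_1$ be the bottom of the Dirichlet spectrum. Thus the killed semigroup $P^D_t$ has norm $e^{-\lambda_1t}$ on $L^2(D)$.

\begin{thm}\label{t:large}
Assume {\bf (U)}, and let $D$ be a bounded $C^{1,\mathrm{Dini}}$ open set. Then, for all $t>0$ and $x,y\in D$,
\[
p_D(t,x,y)\asymp t\int_0^{\nu(|x-y|)}\frac{e^{-t(m(a)\vee\lambda_1)}\,da}{\sqrt{1+th_a(\delta_D(x))}\,\sqrt{1+th_a(\delta_D(y))}},
\]
with constants depending only on $d$, $\nu$ and $D$.
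\end{thm}

\begin{thm}\label{t:green}
In the setting of Theorem \ref{t:large}, the Green function $G_D=\int_0^\infty p_D\,dt$ satisfies
\[
G_D(x,y)\asymp\int_0^{\nu(|x-y|)}\frac{da}{(1+m(a))\sqrt{m(a)+h(\delta_D(x))}\,\sqrt{m(a)+h(\delta_D(y))}},\qquad x,y\in D .
\]
\end{thm}

\begin{cor}\label{c:main}
Let the assumptions and the range of $(t,x,y)$ be those of Theorem \ref{t:main}, and put $r=|x-y|$.

\noindent{\rm (i)} If $T\limsup_{s\to0}\nu(s)|B_s|<1$, then for $r>0$,
\[
p_D(t,x,y)\asymp\frac{t\,\nu(r)\,e^{-tL(r)}}{\sqrt{1+t(L(\delta_D(x))-L(r))_+}\,\sqrt{1+t(L(\delta_D(y))-L(r))_+}} .
\]
\noindent{\rm (ii)} If $D\ne\R^d$, then \eqref{e:fact} holds if and only if
\begin{equation}\label{e:lowsc}
\sup_{0<s\le1}\frac{L(s)}{s^d\nu(s)}<\infty .
\end{equation}
\end{cor}

Condition {\bf (M)} is optimal for every single process satisfying {\bf (U)}. For a bounded concave modulus $\omega$, the set $D_\omega=\{y:y_d>\int_0^{|\wt y|}\omega(s)ds\}$ is of class $C^{1,c\omega}$.

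\begin{prop}\label{p:opt}
Assume {\bf (U)} and $d\ge2$. If the lower bound in \eqref{e:main} holds in $D_\omega$ with $T=R_1=1$, then $\omega$ satisfies {\bf (M)}.
\end{prop}

The last theorem does not use {\bf (U)}. For an isotropic L\'evy process $X$ with Gaussian covariance $\sigma^2I$ and L\'evy measure $N$, let
\[
h_X(r)=d\sigma^2r^{-2}+\int(1\wedge|z|^2r^{-2})N(dz).
\]

\begin{thm}\label{t:surv}
There is $\eps_0=\eps_0(d)\in(0,1)$ with the following property. Let $X$ be a non-constant isotropic L\'evy process in $\R^d$, assumed to be pure jump and unimodal if $d=1$. Let $D$ be $C^{1,\omega}$ with localization radius $R_0$. Suppose that $t>0$ and $0<R\le R_0/4$ satisfy
\begin{equation}\label{e:small}
th_X(R)\le\eps_0\qquad\text{and}\qquad\int_0^R\log(2+th_X(s))\,d\omega(s)\le\eps_0 .
\end{equation}
Then, with constants depending only on $d$,
\[
\P_x(\tau_D>t)\asymp\P_x(\tau_{D\cap B(x,2R)}>t)\asymp\big(1+th_X(\delta_D(x))\big)^{-1/2},\qquad x\in D .
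\]
In particular, for all $r>0$ and $x\in B_r$,
\begin{equation}\label{e:conj}
\E_x[\tau_{B_r}]\ge c(d)\,\big(h_X(r)\,h_X(r-|x|)\big)^{-1/2}.
\end{equation}
\end{thm}

\begin{remark}\label{r:main}
(i) Inequality \eqref{e:conj} was conjectured in the introduction of \cite{BGR15}, where the case $d=1$ is noted to be known. That paper proves the reverse inequality. It also proves \eqref{e:conj} for unimodal processes satisfying a Harnack-type condition, with a constant depending on $r$ and $X$.

\noindent(ii) Under \eqref{e:lowsc} we are in the range of positive lower scaling, for which \eqref{e:fact} in $C^{1,1}$ sets goes back to \cite{BGR14b,CKS14}. Condition \eqref{e:lowsc} fails whenever $s^d\nu(s)$ is slowly varying at $0$. In that case $p_D$ is not comparable to $\P_x(\tau_D>t)\P_y(\tau_D>t)F(t,|x-y|)$ for any function $F$. Indeed, points away from $\partial D$ force $F\asymp p$ at small distances, and the proof of Corollary \ref{c:main}(ii) uses only small distances.

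\noindent(iii) Condition {\bf (U)} excludes the index $2$, and we do not estimate $p_D$ in that case. We prove Theorems \ref{t:large} and \ref{t:green} for Dini moduli only.
\end{remark}

\section{Decomposition of the heat kernel}\label{s:dec}

For every isotropic L\'evy process $X$, all $r\le R$ and every stopping time $S$,
\begin{align}
h_X(R)\le h_X(r)&\le(R/r)^2h_X(R),\label{e:h}\\
\P_x(\tau_{B(x,r)}\le S)&\le c(d)\,h_X(r)\,\E_x[S].\label{e:dynkin}
\end{align}
The second bound is Dynkin's formula at time $S\wedge\tau_{B(x,r)}$, applied to $f((\cdot-x)/r)$ for a fixed smooth $f\ge0$ with $f(0)=0$ and $f=1$ outside $B_1$ (cf.\ \cite[Lemma 2.1]{BGR15}).

Assume {\bf (U)} for the rest of this section. Monotonicity of $\nu$ gives $4K(2r)\ge K(r)\ge cr^d\nu(r)$. Hence, for $r$ in any bounded interval $(0,R]$,
\begin{equation}\label{e:doub}
K(r)\asymp r^d\nu(r)\asymp r^d\nu(2r).
\end{equation}
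With $\beta=d|B_1|/C_0$, the function $k(r)=r^2K(r)$ satisfies $rk'(r)\ge\beta k(r)$ a.e.\ on $(0,1)$. Therefore
\begin{equation}\label{e:beta}
\eps^2K(\eps r)\le\eps^\beta K(r),\qquad 0<\eps,r\le1 .
\end{equation}

Let $r_a$ be the radius of the open ball $\{\nu>a\}$, so that $r_a>s$ if and only if $\nu(s)>a$. Then $m(a)=\int_0^a|B_{r_b}|db$. In particular, $m$ is concave and increases from $0$ to $\infty$. For $a\le b$ we have $(\nu-a)_+-(\nu-b)_+=\nu\wedge b-\nu\wedge a$, and so
\begin{equation}\label{e:ha}
0\le h_a(r)-h_b(r)\le m(b)-m(a).
\end{equation}

Let $Y^a$ be the pure jump process with L\'evy density $(\nu-a)_+$. Objects attached to it carry the superscript $a$. It is isotropic unimodal, its L\'evy measure is infinite, its jumps are shorter than $r_a$, and $h_{Y^a}=h_a$. Its density $p^a(t,\cdot)$ is radially non-increasing and continuous off the origin \cite[Lemma 2.5]{KuR16}. We let $p^a(t,0)\le\infty$ be its limit at the origin. As usual,
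\[
p^a_D(t,x,y)=p^a(t,x-y)-\E^a_x\big[p^a(t-\tau_D,Y^a_{\tau_D}-y);\,\tau_D<t\big].
\]
This kernel is symmetric. Since $p^a(s,z)\le c|z|^{-d}$, bounded convergence shows that it is continuous in $y\in D$, with values in $[0,\infty]$.

Let $Y^a$ and $\wh Y^a$ be independent copies started at $x$ and $y$, with exit times $\tau_D$ and $\wh\tau_D$. Put
\[
q_a(t,x,y)=\int_0^t\P\big(\tau_D>s,\ \wh\tau_D>t-s,\ |Y^a_s-\wh Y^a_{t-s}|<r_a\big)\,ds .
\]

\begin{lemma}\label{l:dec}
Let $D$ be open, $x\in D$ and $t>0$. For a.e.\ $y\in D$ and all $A>0$,
\[
p_D(t,x,y)=\int_0^Ae^{-tm(a)}q_a(t,x,y)\,da+e^{-tm(A)}p^A_D(t,x,y).
\]
\end{lemma}

\begin{proof}
Construct $Y$ from a Poisson process of points $(s,z,a)$ with Lebesgue intensity on $\{s>0,\ 0<a<\nu(z)\}$. Such a point is a jump $z$ at time $s$, and $a$ is its level. The jumps of level greater than $a$ form $Y^a$. The others are independent of $Y^a$ and occur at rate $m(a)$.

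The event that no level in $(0,A]$ occurs by time $t$ contributes the last term. On its complement there is a.s.\ a unique point of lowest level. By the Mecke formula \cite[Theorem 4.1]{LP18}, the complement contributes the density
\[
\int_0^Ae^{-tm(a)}\int_0^t\int_D\int_Dp^a_D(s,x,u)\,\ind_{\{|u-v|<r_a\}}\,p^a_D(t-s,v,y)\,du\,dv\,ds\,da .
\]
Symmetry of $p_D^a$ gives the formula for each $A$ and a.e.\ $y$.

The same construction and continuity in $y$ show that $A\mapsto e^{-tm(A)}p^A_D(t,x,y)$ is non-increasing for every $y$. The integral term is continuous in $A$, because $q_a\le t$. So the formula for rational $A$ implies it for all $A$.
\end{proof}

\begin{lemma}\label{l:off}
Let $k\ge1$ be an integer, $A=\nu(\rho)$ and $|x-y|\ge4(k+1)\rho$. Then
\[
p^A_D(t,x,y)\le c(d,k)\,\rho^{-d}\,(tK(\rho))^{k+2}\;\frac{\E^A_x[\tau_D\wedge t]}{t}\;\frac{\E^A_y[\tau_D\wedge t]}{t}.
\]
\end{lemma}

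\begin{proof}
The jumps of $Y^A$ are shorter than $\rho$, and $h_A(\rho)\le K(\rho)$. To move a distance $2k\rho$, the process must $k$ times in succession leave the ball of radius $\rho$ about its current position. By unimodality and \eqref{e:dynkin}, for $s\le t$ and $|v|\ge4k\rho$,
\[
p^A(s,v)\le c\rho^{-d}\,\P_0(|Y^A_s|\ge2k\rho)\le c\rho^{-d}(tK(\rho))^k=:\Pi .
\]
Let $z\in D\cap B(x,2\rho)$ and $s\le t$. The process started at $y$ leaves $B(y,\rho)$ at a point of $B(y,2\rho)$. The strong Markov property and \eqref{e:dynkin} give
\[
p^A_D(s,y,z)\le\Pi\,\P^A_y(\tau_{B(y,\rho)}\le\tau_D\wedge t)\le c\,\Pi\,K(\rho)\,\E^A_y[\tau_D\wedge t].
\]
Now start at $x$, stop at $\tau_{B(x,\rho)}$, and use this bound for $p^A_D(s,z,y)=p^A_D(s,y,z)$. One more application of \eqref{e:dynkin} finishes the proof.
\end{proof}

For fixed $t,x,y$ we write
\[
\Phi_x(a)=\big(2+th_a(\delta_D(x))\big)^{-1/2},\qquad g(a)=e^{-tm(a)}\Phi_x(a)\Phi_y(a),\qquad w(a)=ta|B_{r_a}|,
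\]
with $w(0)=0$. Note that $w(a)=tam'(a)$ a.e.\ and $w(a)\le2w(a/2)$. The next lemma shows that levels with large $w$ carry little weight in $\int g$. This is why no constant is lost in the exponent.

\begin{lemma}\label{l:g}
The function $g$ is decreasing, and for $a\le b$ we have $g(a)\le e^{t(m(b)-m(a))}g(b)$. For $n\ge1$ and $0\le b\le B<\infty$,
\begin{align}
(1+w(a))^ng(a)&\le c(n)\,g(a/2),\label{e:g1}\\
\int_b^B\ind_{\{w(a)\le4\}}\,g(a)\,da&\ge\frac12\Big(\int_b^Bg(a)\,da-b\,g(b)\Big).\label{e:g2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:ha}, $\log\Phi_x$ is absolutely continuous and $0\le(\log\Phi_x)'\le tm'/4$. Hence
\[
-tm'\le(\log g)'\le-tm'/2,
\]
which gives the first two assertions. Concavity of $m$ now yields $g(a)\le e^{-w(a)/4}g(a/2)$, and \eqref{e:g1} follows. Finally,
\[
\int_b^Bw\,g\,da\le-2\int_b^Ba\,g'(a)\,da\le2\Big(b\,g(b)+\int_b^Bg\,da\Big),
\]
so Markov's inequality gives \eqref{e:g2}.
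\end{proof}

\section{Half-space estimates with explicit decay}\label{s:half}

In this section and the next, $X$ is as in Theorem \ref{t:surv}, $h$ stands for $h_X$, and all constants depend only on $d$. The characteristic exponent of $X$ satisfies
\begin{equation}\label{e:psi}
\psi(\xi)\asymp h(1/|\xi|).
\end{equation}
Indeed, $N$ is a mixture of uniform laws on spheres if $d\ge2$, and on centered intervals if $d=1$. Under such a law of radius $r$, the mean of $1-\cos\langle\xi,z\rangle$ is comparable to $1\wedge r^2|\xi|^2$.

Throughout this section, $X$ is a compound Poisson process started at $0$. Fix $q>0$, and let $\ee$ be an independent exponential time of rate $q$. Let $Z^-$ be the position of $X$ when its last coordinate $X^d$ attains its minimum over $[0,\ee]$, and let $Z^+=X_\ee-Z^-$. Put
\[
\mu=\frac{N}{q+N(\R^d)},\qquad\Lambda=\sum_{n\ge1}\frac{\mu^{*n}}{n},\qquad\Psi(s)=\Big(1+\frac{h(s)}q\Big)^{-1/2},
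\]
\[
F(s)=\P(|Z^-_d|<s),\qquad\wh F(s)=\E\big[e^{-|Z^-_d|/s}\big].
\]
The measure $\Lambda$ is finite and isotropic, and gives no mass to hyperplanes. In particular, $Z^-$ is well defined. Let $\Lambda_\pm$ be the restriction of $\Lambda$ to $\{\pm y_d>0\}$.

The next lemma is the classical Wiener--Hopf factorization \cite[Chapters XII and XVIII]{Fe71} combined with the formula of Baxter and Donsker \cite{BD57}. We include a proof because we need all $d$ coordinates.

\begin{lemma}\label{l:WH}
The variables $Z^-$ and $Z^+$ are independent and have compound Poisson laws with L\'evy measures $\Lambda_-$ and $\Lambda_+$. In particular, $Z^+$ has the law of $-Z^-$. Moreover, for $s>0$,
\begin{equation}\label{e:F}
F(s)\asymp\wh F(s)\asymp\Psi(s),\qquad\int\Big(1\wedge\frac{|y|}s\Big)\Lambda(dy)\le c\log\Big(2+\frac{h(s)}q\Big).
\end{equation}
\end{lemma}

\begin{proof}
The positions visited before $\ee$ form a random walk $S_n$ with defective step law $\mu$. Splitting it at the minimum shows that $(Z^-,Z^+)$ has law $(1-\mu(\R^d))\,U_-\otimes U_+$, where
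\begin{align*}
U_-&=\sum_{n\ge0}\P(S_n\in\cdot\,;\ S^d_n<S^d_j\text{ for }0\le j<n),\\
U_+&=\sum_{n\ge0}\P(S_n\in\cdot\,;\ S^d_j>0\text{ for }1\le j\le n).
\end{align*}
Thus $U_-*U_+=\sum_{n\ge0}\mu^{*n}=\exp\Lambda$, a convolution exponential. Let $\chi_\pm$ be the defective law of the first position in $\{\pm y_d>0\}$. Then $U_\pm=\sum_{n\ge0}\chi_\pm^{*n}$; for $U_+$ this is seen by reversing the order of the steps. So $U_\pm$ is the exponential of the finite measure $\sum_{n\ge1}\chi_\pm^{*n}/n$, which is carried by $\{\pm y_d>0\}$. By uniqueness of the L\'evy measure, this measure is $\Lambda_\pm$.

Summing the series gives $\int(1-\cos\langle\xi,y\rangle)\Lambda(dy)=\log(1+\psi(\xi)/q)$. Since $e^{-|u|}$ is the Fourier transform of the Cauchy law,
\[
-2\log\wh F(s)=\int(1-e^{-|y_d|/s})\Lambda(dy)=\int_\R\log\Big(1+\frac{\psi(ue_d/s)}q\Big)\frac{du}{\pi(1+u^2)}.
\]
By \eqref{e:psi} and \eqref{e:h}, the right side differs from $\log(1+h(s)/q)$ by at most $c$. This proves $\wh F\asymp\Psi$. It also proves the last bound in \eqref{e:F}, since the mean of $1-e^{-|y_d|/s}$ over a centered sphere is at least $c(1\wedge|y|/s)$.

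Clearly $F\le e\wh F$. The strong Markov property at the first time when $X^d\le-ks$ gives $\P(ks\le|Z^-_d|<(k+1)s)\le F(s)$. Hence $\wh F\le F\sum_{k\ge0}e^{-k}$.
\end{proof}

We now bound the chance of moving far in the tangential direction while staying close to the hyperplane. For $\eta,r,s>0$ put
\[
J(\eta,r)=\frac\eta r\int\Big(\frac r{|y|}\wedge\frac{|y|}r\Big)\Lambda(dy),\qquad T_s=\inf\{t>0:X^d_t\le-s\}.
\]
Note that $J$ is linear in $\eta$ and that $J(\eta,r/2)\le4J(\eta,r)$.

\begin{lemma}\label{l:tan}
Let $d\ge2$. Then
\begin{equation}\label{e:tan1}
\P\big(|Z^\pm_d|\le\eta,\ |\wt Z^\pm|\ge r\big)\le c\,\Psi(\eta)J(\eta,r).
\end{equation}
If $J(\eta,r)\le1$, then also
\begin{equation}\label{e:tan2}
\P\big(T_s<\ee,\ |X^d_{T_s}|\le\eta,\ |\wt X_{T_s}|\ge r\big)\le c\,\frac{\Psi(s)}{\Psi(\eta)}J(\eta,r).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in\R^{d-1}$ with $|\theta|\le1/r$, let
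\[
f_\theta(y)=e^{y_d/\eta+i\langle\theta,\wt y\rangle},\qquad j_\theta=\int e^{y_d/\eta}(1-\cos\langle\theta,\wt y\rangle)\Lambda_-(dy).
\]
All expectations of $f_\theta$ below are real, by the symmetry $\wt y\mapsto-\wt y$. The mean of $e^{-|y_d|/\eta}$ over a centered sphere is at most $c\eta/|y|$. Also $1-\cos\langle\theta,\wt y\rangle\le2(1\wedge|y|^2r^{-2})$. Therefore $j_\theta\le cJ(\eta,r)$.

By Lemma \ref{l:WH}, $\E[f_\theta(Z^-)]=\wh F(\eta)e^{-j_\theta}$, so
\[
\E\big[e^{Z^-_d/\eta}(1-\cos\langle\theta,\wt Z^-\rangle)\big]\le\wh F(\eta)\,j_\theta .
\]
The mean of $1-\cos\langle\theta,v\rangle$ over $|\theta|\le1/r$ is at least $c$ when $|v|\ge r$. Averaging in $\theta$ therefore gives \eqref{e:tan1}.

The strong Markov property at $T_s$ yields an identity of Pecherskii--Rogozin type \cite{PR69}:
\[
1-\E[f_\theta(X_{T_s});T_s<\ee]=\frac{\E[f_\theta(Z^-);\,|Z^-_d|<s]}{\E[f_\theta(Z^-)]}.
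\]
Subtract the same identity for $\theta=0$, and use $|f_\theta|=f_0\le1$ on $\{y_d\le0\}$. We obtain
\[
\E\big[e^{X^d_{T_s}/\eta}(1-\cos\langle\theta,\wt X_{T_s}\rangle);\,T_s<\ee\big]\le(e^{j_\theta}-1)\frac{F(s)}{\wh F(\eta)}.
\]
Averaging in $\theta$ and using \eqref{e:F} gives \eqref{e:tan2}.
\end{proof}

\section{Estimates of survival probability}\label{s:surv}

We keep the notation of Section \ref{s:half}, but now allow any starting point.

\begin{prop}\label{p:exp}
There is $\eps_1=\eps_1(d)\in(0,1)$ such that the following holds. Let $X$ be compound Poisson, and let $D$ be $C^{1,\omega}$ with localization radius $R_0\ge4R$. If
\[
h(R)\le\eps_1q\qquad\text{and}\qquad\int_0^R\log(2+h(s)/q)\,d\omega(s)\le\eps_1,
\]
then for all $x\in D$,
\[
c^{-1}\Psi(\delta_D(x))\le\P_x(\tau_{D\cap B(x,R)}>\ee)\le\P_x(\tau_D>\ee)\le c\,\Psi(\delta_D(x)).
\]
\end{prop}

\begin{proof}
Write $\delta=\delta_D(x)$ and $\zeta=\tau_{B(x,R)}$. If $\delta\ge R$, then $\Psi(\delta)\asymp1$, and \eqref{e:dynkin} gives $\P_x(\zeta>\ee)\ge1-c\eps_1$. So we may assume $\delta<R$.

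Use the coordinates of Definition \ref{d:set} at a boundary point nearest to $x$. The ball $B(x,\delta)\subset D$ touches the origin and $\Gamma(\wt y)=o(|\wt y|)$, so $x=\delta e_d$. For small $\eps_1$ we have $\omega(R)\le1$. For $k\ge0$ put
\[
\rho_k=2^{-k}R,\qquad\eta_k=\rho_k\,\omega(\rho_k),\qquad J_k=J(\eta_k,\rho_k).
\]
Write $\omega(\rho_k)=\int_0^{\rho_k}d\omega(s)$ and sum over the $k$ with $\rho_k\ge s$. By \eqref{e:F},
\begin{equation}\label{e:sum}
\sum_{k\ge0}J_k\le4\int_0^R\int\Big(1\wedge\frac{|y|}s\Big)\Lambda(dy)\,d\omega(s)\le c\eps_1 .
\end{equation}
If $T$ is the first time when $X^d\le\delta-s$, then $q\,\E_x[T\wedge\ee]=\P_x(T>\ee)=F(s)$. So by \eqref{e:dynkin},
\begin{equation}\label{e:far}
\P_x(\zeta\le T\wedge\ee)\le c\eps_1F(s).
\end{equation}
When $d=1$, the events indexed by $k$ below do not occur, and the sums over $k$ are omitted.

\smallskip
{\bf (Upper bound)} Let $\Theta=\sup_{z\in D}\P_z(\tau_D>\ee)/\Psi(\delta_D(z))$. This is finite because $h$ is bounded. Let $T$ be the first time when $X^d\le-\delta$. If $\tau_D>\ee$, then one of the following holds: $T>\ee$; or $\zeta\le T\wedge\ee$; or $T<\ee$ and $y:=X_T\in D\cap B(x,R)$.

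In the last case $-|\wt y|\omega(|\wt y|)\le\Gamma(\wt y)<y_d\le-\delta$. Choose $k$ with $\rho_k/2\le|\wt y|<\rho_k$. Then $\delta<\eta_k$, $|y_d-\delta|\le2\eta_k$ and $\delta_D(y)\le y_d-\Gamma(\wt y)\le\eta_k$. For small $\eps_1$, \eqref{e:sum} gives $J(2\eta_k,\rho_k/2)\le1$. Thus the strong Markov property, \eqref{e:far} and \eqref{e:tan2} yield
\[
\P_x(\tau_D>\ee)\le cF(2\delta)+c\sum_{k:\,\eta_k>\delta}\Theta\,\Psi(\eta_k)\frac{\Psi(2\delta)}{\Psi(2\eta_k)}J_k\le c(1+\eps_1\Theta)\Psi(\delta).
\]
Hence $\Theta\le c(1+\eps_1\Theta)$, and $\Theta\le2c$ when $\eps_1$ is small.

\smallskip
{\bf (Lower bound)} Now let $T$ be the first time when $X^d\le\delta/2$. Let $\sigma_k$ be the hitting time of $E_k=\{y:y_d\le\eta_k,\ |\wt y|\ge\rho_k/2\}$. Every $y\in B(x,R)\setminus D$ with $y_d>\delta/2$ lies in some $E_k$ with $\eta_k>\delta/2$. So \eqref{e:far} gives
\begin{equation}\label{e:low}
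\P_x(\tau_{D\cap B(x,R)}>\ee)\ge(1-c\eps_1)F(\delta/2)-\sum_{k:\,\eta_k>\delta/2}\P_x(\sigma_k<\ee<T).
\end{equation}

Fix such a $k$, and let $\mathcal E=\{\ee<T,\ X^d_\ee\le2\eta_k,\ |\wt X_\ee|\ge\rho_k/2\}$. Let $z\in E_k$ with $z_d>\delta/2$. For any $v$, one of $|\wt z+v|$ and $|\wt z-v|$ is at least $|\wt z|$. Reflecting the tangential increments and using the independence of $Z^-$ and $Z^+$, we get
\[
\P_z(\mathcal E)\ge\tfrac12\,\P\big(|Z^-_d|<z_d-\delta/2,\ Z^+_d<\eta_k\big)=\tfrac12F(\eta_k)\,\P_z(\ee<T).
\]
By the strong Markov property, $\P_x(\mathcal E)\ge\frac12F(\eta_k)\P_x(\sigma_k<\ee<T)$.

On the other hand, for the process started at $x$, the event $\mathcal E$ forces $|Z^-_d|<\delta/2$, $Z^+_d\le2\eta_k$ and $|\wt Z^-|\vee|\wt Z^+|\ge\rho_k/4$. By independence and \eqref{e:tan1},
\[
\P_x(\mathcal E)\le c\,\Psi(\delta)\Psi(\eta_k)\big(J(\delta/2,\rho_k/4)+J(2\eta_k,\rho_k/4)\big)\le c\,\Psi(\delta)\Psi(\eta_k)J_k .
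\]
Therefore $\P_x(\sigma_k<\ee<T)\le c\Psi(\delta)J_k$. For small $\eps_1$, the lower bound follows from \eqref{e:low}, \eqref{e:sum} and \eqref{e:F}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:surv}]
Write $\delta=\delta_D(x)$ and $\Xi=(1+th(\delta))^{-1/2}$. Put $\eps_0=\kappa\eps_1$, where $\kappa\in(0,1)$ is chosen below.

First let $X$ be compound Poisson. By \eqref{e:small}, Proposition \ref{p:exp} applies to every $q\ge\kappa/t$. Taking $q=1/s$ with $s\le t$ gives
\[
\P_x(\tau_D>s)\le c(1+sh(\delta))^{-1/2}\le c_1(t/s)^{1/2}\,\Xi .
\]
Let $u(s)=\P_x(\tau_{D\cap B(x,R)}>s)$. Taking $q=\kappa/t$ gives
\[
c_2\sqrt\kappa\,\Xi\le\int_0^\infty qe^{-qs}u(s)\,ds\le q\int_0^tu(s)\,ds+u(t)\le2c_1\kappa\,\Xi+u(t).
\]
Here $c_1$ and $c_2$ do not depend on $\kappa$. So $u(t)\ge c\,\Xi$ for a small $\kappa=\kappa(d)$.

For general $X$, we approximate by compound Poisson processes $X^{(n)}$. If $d=1$, we cut the L\'evy density at height $n$. If $d\ge2$, we take $N$ restricted to $\{|z|>1/n\}$, plus the uniform measure of mass $d\sigma^2n^2$ on $\{|z|=1/n\}$. Then $h_{X^{(n)}}\le h$ and $h_{X^{(n)}}\to h$, and $X^{(n)}\to X$ in law in the Skorokhod space on $[0,t]$.

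The paths whose range has closure in $D$ form an open set. Almost every path with $\tau_D>t$ belongs to it, since by the compensation formula there is no jump from $\partial D$ up to time $\tau_D$. Hence the upper bound passes to the limit.

The lower bound follows from \eqref{e:dynkin} if $\delta\ge R$. If $\delta<R$, write $x=\delta e_d$ in the local coordinates. Then $\delta_D(x/2)=\delta/2$, and $x/2+\overline{D\cap B(x/2,R)}$ is a compact subset of $D\cap B(x,2R)$. By translation invariance and the bound at $x/2$, the process $X^{(n)}$ started at $x$ stays in this compact set until time $t$ with probability at least $c\,\Xi$. This event is closed, so the bound passes to the limit.

Finally, $B_r$ is $C^{1,\omega}$ with $R_0=r$ and $\omega(s)\le s/r$. Take $R=\kappa'r$ and $t=\eps_0/h(R)$. By \eqref{e:h}, the integral in \eqref{e:small} is at most $\kappa'\int_0^1\log(2+s^{-2})ds$. So \eqref{e:small} holds for a small $\kappa'=\kappa'(d)$, and $t\asymp1/h(r)$. Now \eqref{e:conj} follows from $\E_x[\tau_{B_r}]\ge t\,\P_x(\tau_{B_r}>t)$.
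\end{proof}

\section{Small time Dirichlet heat kernel estimates in $C^{1,\omega}$ open sets}\label{s:small}

We return to $Y$ and the notation of Section \ref{s:dec}, and assume {\bf (U)}. Let $D$ be $C^{1,\omega}$ and $0<R\le(R_0\wedge1)/8$. We treat two situations together. The second is needed in Section \ref{s:large}.

\smallskip
(a) $0<t\le T$, $a\ge0$, and $\int_0^R\log(2+Th(s))\,d\omega(s)\le\eps_0$.

(b) $t>0$, $r_a\le R$, and $\int_0^R\log(2+s^{-2})\,d\omega(s)\le\eps_0$.

\begin{lemma}\label{l:trunc}
In both situations, for $x\in D$,
\begin{align}
\P^a_x(\tau_D>s)&\le c\,\big((1+w(a))\,t/s\big)^{1/2}\,\Phi_x(a),&&0<s\le t,\label{e:up}\\
\P^a_x(\tau_{D\cap B(x,r_a/4)}>t)&\ge c^{-1}\Phi_x(a)&&\text{if }w(a)\le4.\label{e:lo}
\end{align}
The constant depends only on $d,\nu,R$ and, in situation {\rm (a)}, on $T$.
\end{lemma}

\begin{proof}
Let $\rho=R\wedge(r_a/8)$. We claim that
\begin{equation}\label{e:rho}
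th_a(\rho)+tK(\rho)\le c(1+w(a)).
\end{equation}
If $\rho=R$, we are in situation (a), and the left side is at most $2Th(R)$. Otherwise $r_a\le1$, and both terms are at most $64tK(r_a)\le64C_0\,t\,a\,r_a^d$. This proves \eqref{e:rho}.

Suppose that $h_X\le h$, $t'\le t$ and $t'h_X(\rho)\le\eps_0$. Then \eqref{e:small} holds for $X$ with time $t'$ and radius $\rho$. This is clear in (a). In (b) it follows from $t'h_X(s)\le s^{-2}$ for $s\le\rho$.

Let $t_0=t\wedge(\eps_0/h_a(\rho))$. By \eqref{e:rho}, $t_0\ge ct/(1+w(a))$. Theorem \ref{t:surv} for $Y^a$ at time $st_0/t\le s$ gives \eqref{e:up}.

Now let $w(a)\le4$, and let $X$ be $Y^a$ with its jumps of length at least $\eps\rho$ removed. By \eqref{e:beta} and \eqref{e:rho}, $th_X(\rho)\le\eps^\beta tK(\rho)\le c\eps^\beta$. Fix $\eps$ so that this is at most $\eps_0$. The removed jumps occur at rate at most $h_a(\eps\rho)\le\eps^{-2}h_a(\rho)\le c/t$. So, with probability bounded below and independently of $X$, none of them occurs by time $t$. Since $h_X\le h_a$ and $2\rho\le r_a/4$, Theorem \ref{t:surv} for $X$ gives \eqref{e:lo}.
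\end{proof}

We record three consequences, valid for the levels allowed in either situation. First, \eqref{e:up}, the identity $\int_0^t(s(t-s))^{-1/2}ds=\pi$ and \eqref{e:g1} give
\begin{equation}\label{e:qup}
e^{-tm(a)}q_a(t,x,y)\le ct(1+w(a))g(a)\le ct\,g(a/2).
\end{equation}
Second, if $a<\nu(2|x-y|)$, then $r_a>2|x-y|$. Any two points of $B(x,r_a/4)$ and $B(y,r_a/4)$ are then less than $r_a$ apart. So \eqref{e:lo} gives
\begin{equation}\label{e:qlo}
e^{-tm(a)}q_a(t,x,y)\ge ct\,g(a)\qquad\text{if }w(a)\le4\text{ and }a<\nu(2|x-y|).
\end{equation}
Third, let $A=\nu(\rho)$ and $|x-y|\ge4(k+1)\rho$. Lemma \ref{l:off} and \eqref{e:up} give
\begin{equation}\label{e:rem0}
e^{-tm(A)}p^A_D(t,x,y)\le c\rho^{-d}(tK(\rho))^{k+2}(1+w(A))\,g(A).
\end{equation}
If $\rho$ lies in a bounded interval, then $tK(\rho)\le ctA\rho^d\le cw(A/2)$, by \eqref{e:doub} and $r_{A/2}>\rho$. Taking $k=1$ and using \eqref{e:g1}, we obtain, for $|x-y|\ge8\rho$,
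\begin{equation}\label{e:rem}
e^{-tm(A)}p^A_D(t,x,y)\le ctA\,(1+w(A/2))^3g(A/2)\le ctA\,g(A/4).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
By {\bf (M)} we can choose $R$ as in situation (a). Let $r=|x-y|$ and $I(A)=t\int_0^Ag(a)da$. We must show that $p_D(t,x,y)\asymp I(\nu(r))$. Since $g$ is decreasing, $I(\lambda A)\le\lambda I(A)$ for $\lambda\ge1$.

It suffices to treat a.e.\ $y\ne x$. Indeed, $p_D$ is continuous in $y$. By \eqref{e:h} and \eqref{e:doub}, the value of $I(\nu(r))$ at any $y$, including $y=x$, is comparable to its upper and lower limits at $y$.

\smallskip
{\bf (Lower bound)} Lemma \ref{l:dec}, \eqref{e:qlo}, and \eqref{e:g2} with $b=0$ give
\[
p_D(t,x,y)\ge cI(\nu(2r))\ge cI(\nu(r)).
\]
The last step uses \eqref{e:doub}, and also {\bf (T)} if $R_1=\infty$.

\smallskip
{\bf (Upper bound)} Let $R_1<\infty$. Take $\rho=r/8$ and $A=\nu(\rho)\le c\nu(r)$. Lemma \ref{l:dec}, \eqref{e:qup} and \eqref{e:rem} give
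\begin{equation}\label{e:final}
p_D(t,x,y)\le ct\int_0^Ag(a/2)\,da+ctA\,g(A/4)\le cI(A)\le cI(\nu(r)).
\end{equation}

It remains to treat large $r$ under {\bf (T)}. In that case there is $\gamma>0$ with $\nu(s)\le c(\rho/s)^\gamma\nu(\rho)$ for all $s\le\rho$. Let $\rho\ge1$ and $l=\rho^d\nu(\rho)$, so that $c^{-1}\rho^{-\gamma}\le l\le c$. Since $s^2K(s)\le(s^2+1)h(1)$ for all $s$, we have, for $0<\eps\le1$,
\[
K(\rho)\le\eps^2K(\eps\rho)+c\rho^d\nu(\eps\rho)\le c(\eps^2+\rho^{-2}+\eps^{-\gamma}l).
\]
The choice $\eps=(1\wedge l)^{1/(\gamma+2)}$ gives $K(\rho)\le cl^{2/(\gamma+2)}$. Fix an integer $k\ge\gamma/2$. For $r\ge4(k+1)$, take $\rho=r/(4k+4)$ and $A=\nu(\rho)\le c\nu(r)$. Then $(tK(\rho))^{k+2}\le ctl$ for $t\le T$. So the right side of \eqref{e:rem0} is at most $ctA\,g(A/4)$, and \eqref{e:final} holds again.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:main}]
Put $A=\nu(r)$.

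(i) We have $a<\nu(s)$ for $s<r_a$, and $r_a\to0$ as $a\to\infty$. So there are $\theta<1$ and $a_1$ such that $w(a)\le\theta$ for $a\ge a_1$ and $t\le T$. By Lemma \ref{l:g},
\[
g(A)\le g(a)\le e^{Tm(a_1)}(A/a)^\theta g(A),\qquad 0<a\le A .
\]
Hence $I(A)\asymp tAg(A)$. The functions $s^d\nu(s)$ and $K(s)$ are bounded on $(0,\infty)$. Therefore $m(A)-L(r)$ and $h_A(\delta)-(L(\delta)-L(r))_+$ are bounded uniformly in $r$ and $\delta$, and (i) follows.

(ii) Lemma \ref{l:trunc} with $a=0$ gives $\P_x(\tau_D>t)\asymp\Phi_x(0)$. Since $\Phi_x(a)\ge\Phi_x(0)$, the lower bound in \eqref{e:fact} always holds, by \eqref{e:main} and \eqref{e:free}.

Assume \eqref{e:lowsc}. From $m(a)=a|B_{r_a}|+L(r_a)$ we get $tm(a)\le c(1+w(a))$. By \eqref{e:ha}, $\Phi_x(a)^2\le c(1+w(a))\Phi_x(0)^2$. Applying \eqref{e:g1} with $D=\R^d$, we obtain $g(a)\le c\,\Phi_x(0)\Phi_y(0)e^{-tm(a/2)}$. Integration gives the upper bound in \eqref{e:fact}.

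Conversely, assume \eqref{e:fact}. For small $r$, choose $x,y$ with $\delta_D(x)=2r$ and $|x-y|=r$. At both points the distance $\delta$ to $D^c$ lies in $[r,3r]$. Hence
\[
h_A(\delta)\le K(r)\le cr^dA\le c\,(m(A)-m(A/2)),\qquad h(\delta)\ge h(r)/9\ge c\,m(A).
\]
Fix $n\ge1$ and take $t=n/m(A)$, which is at most $T$ for small $r$. Comparing $p_D\ge ctAg(A)$ with \eqref{e:fact} and \eqref{e:free}, we find that
\[
\frac{n}{1+n(1-m(A/2)/m(A))}\le c\int_0^1e^{n(1-m(uA)/m(A))}\,du,
\]
where $c$ does not depend on $n$.

Suppose that for each integer $j\ge2$ some $r<1/j$ satisfies $m(A/j)>(1-1/j)m(A)$. Letting $j\to\infty$ would give $n\le c$ for all $n$, which is absurd. So there is $j\ge2$ such that $m(A)\le j(m(A)-m(A/j))$ whenever $r<1/j$. Given $s<1/j$, use \eqref{e:doub} to find $r<s$ with $j\nu(s)\le A\le cj\nu(s)$. Then $r_{A/j}\le s$, and
\[
L(s)\le m(\nu(s))\le m(A)\le jA|B_s|\le cj^2s^d\nu(s).
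\]
This proves \eqref{e:lowsc}.
\end{proof}

\section{Large time estimates}\label{s:large}

Assume {\bf (U)}, and let $D$ be a bounded $C^{1,\mathrm{Dini}}$ open set. Constants may now depend on $D$. Put
\[
u(t,x)=\P_x(\tau_D>t),\qquad\phi(x)=h(\delta_D(x))^{-1/2},\qquad E=e^{-\lambda_1t}\phi(x)\phi(y).
\]
Since $p_D$ is symmetric, the Schur test gives
\begin{equation}\label{e:schur}
e^{-\lambda_1t}\le\sup_{x\in D}u(t,x)\le e^{-tL(\diam D)}.
\end{equation}
In particular $\lambda_1>0$. Choose $R$ as in situation (b). Then choose $\rho_0\le R$ so small that $a_0=\nu(\rho_0)$ satisfies $m(a_0/4)\ge\lambda_1+1$. All levels $a\ge a_0$ are allowed in situation (b).

For $\delta\le\diam D$ we have $h_{a_0}(\delta)\ge h_{a_0}(\diam D)>0$. Together with \eqref{e:ha}, this gives
\begin{equation}\label{e:phi}
\Phi_x(a)\asymp t^{-1/2}\phi(x),\qquad t\ge1,\ 0\le a\le a_0 .
\end{equation}

\begin{lemma}\label{l:ground}
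For $t\ge3$, $x\in D$ and a.e.\ $y\in D$,
\[
\int_0^{a_0}e^{-tm(a)}q_a(t,x,y)\,da\le cE\qquad\text{and}\qquad p_D(t,x,y)\ge c^{-1}E .
\]
\end{lemma}

\begin{proof}
Let $m_0=m(a_0)\ge\lambda_1+1$ and $u_0(s,x)=\P^{a_0}_x(\tau_D>s)$. By \eqref{e:up} and \eqref{e:phi} at time $1$, and by monotonicity in $s$, we have $u_0(s,x)\le c(1+s^{-1/2})\phi(x)$ for all $s>0$.

Denote the integral in the lemma by $k(t,x,y)$, for any $t>0$. It is the part of $p_D$ coming from paths that have a jump of level at most $a_0$. Such jumps have intensity $\nu\wedge a_0\le a_0$. Splitting at the first of them in time gives
\begin{equation}\label{e:k}
k(t,x,y)\le a_0\int_0^te^{-m_0s}u_0(s,x)\,u(t-s,y)\,ds .
\end{equation}
Let $f(t)=\int_Du(t,y)dy=\langle P^D_t\ind,\ind\rangle$. Integrating \eqref{e:k} in $y$, we get
\begin{equation}\label{e:u}
u(t,x)\le e^{-m_0t}u_0(t,x)+a_0\int_0^te^{-m_0s}u_0(s,x)f(t-s)\,ds .
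\end{equation}
Since $f(t)\le|D|e^{-\lambda_1t}$, it follows that $u(t,x)\le c(1+t^{-1/2})e^{-\lambda_1t}\phi(x)$. Inserting this in \eqref{e:k} gives $k(t,x,y)\le cE$.

By the spectral theorem, $e^{\lambda_1t}f(t)$ decreases to a limit $f_\infty\ge0$. From \eqref{e:schur}, \eqref{e:u} and $u_0\le1$,
\[
1\le e^{-t}+a_0\int_0^te^{-s}e^{\lambda_1(t-s)}f(t-s)\,ds .
\]
Letting $t\to\infty$ gives $f_\infty\ge1/a_0$. Hence $f(t)\ge e^{-\lambda_1t}/a_0$ for all $t$.

Theorem \ref{t:main}, with the integral restricted to $a<\nu(\diam D)$, shows that
\[
p_D(1,x,z)\ge c\,\phi(x)\phi(z)\ge c\,\phi(x)\,u(1,z).
\]
By the semigroup property,
\[
p_D(t,x,y)\ge c\,\phi(x)\phi(y)\,\langle P^D_{t-2}P^D_1\ind,P^D_1\ind\rangle=c\,\phi(x)\phi(y)f(t)\ge cE .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:large}]
For $t\le3$ the assertion follows from Theorem \ref{t:main}. Let $t\ge3$ and $r=|x-y|$, and put
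\[
\bar g(a)=e^{-t(m(a)\vee\lambda_1)}\Phi_x(a)\Phi_y(a),\qquad\bar I(A)=t\int_0^A\bar g(a)\,da .
\]
Define $a_*\in(0,a_0/4)$ by $m(a_*)=\lambda_1$. On $[a_*,\infty)$ we have $\bar g=g$, which is decreasing. On $(0,a_*]$ we have $t\bar g\asymp E$, by \eqref{e:phi}. Hence $\bar g(b)\le c\,\bar g(a)$ whenever $a\le b$, and
\begin{equation}\label{e:Ibar}
t\bar g\le cE,\qquad\bar I(\nu(r))\ge cE,\qquad\bar I(\lambda A)\le c\lambda\bar I(A)\quad\text{for }\lambda\ge1 .
\end{equation}
As before, it suffices to treat a.e.\ $y\neq x$.

For the upper bound, let $\rho=\rho_0\wedge(r/8)$ and $A=\nu(\rho)$, so that $a_0\le A\le c\nu(r)$. Lemmas \ref{l:dec} and \ref{l:ground}, with \eqref{e:qup}, \eqref{e:rem} and \eqref{e:Ibar}, give
\[
p_D(t,x,y)\le cE+ct\int_{a_0}^A\bar g(a/2)\,da+ctA\,\bar g(A/4)\le c\bar I(\nu(r)).
\]

For the lower bound, let $B=a_0\vee\nu(2r)$. By \eqref{e:g2} and \eqref{e:Ibar},
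\[
\bar I(B)\le\bar I(a_0)+ta_0\,g(a_0)+2t\int_{a_0}^B\ind_{\{w\le4\}}\,g\,da\le cE+2t\int_{a_0}^B\ind_{\{w\le4\}}\,g\,da .
\]
Both terms on the right are at most $c\,p_D(t,x,y)$, by Lemmas \ref{l:ground} and \ref{l:dec} and \eqref{e:qlo}. Since $\bar I(\nu(r))\le c\bar I(B)$, the proof is complete.
\end{proof}

\section{Green function estimates and optimality of {\bf (M)}}

\begin{proof}[\bf Proof of Theorem \ref{t:green}]
For $b>0$ and $b_1,b_2\ge0$, the substitution $s=tb$ shows that
\[
\int_0^\infty\frac{te^{-tb}\,dt}{\sqrt{1+tb_1}\sqrt{1+tb_2}}\asymp\frac1{b\sqrt{b+b_1}\sqrt{b+b_2}},
\]
with absolute constants. Integrate the estimate of Theorem \ref{t:large} in $t$, and apply this with $b=m(a)\vee\lambda_1\asymp1+m(a)$. For $\delta\le\diam D$ we have $b+h_a(\delta)\asymp m(a)+h(\delta)$, by \eqref{e:ha} and $h(\delta)\ge h(\diam D)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:opt}]
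Let $D=D_\omega$, $\HH=\{y_d>0\}\supset D$, $V=h^{-1/2}$ and $\varphi(r)=\int_0^r\omega(s)ds$. Fix a small $r_0$ with $\omega(4r_0)\le1/10$ and $h(4r_0)\ge1$. We shall use that $-h'(s)=2K(s)/s\asymp s^{d-1}\nu(s)$ for $s\le1$.

Put $G^1(x,z)=\int_0^1p_D(t,x,z)dt$. Suppose that $s=|x-z|\le4r_0$ and $\delta_D(x)\vee\delta_D(z)\le2s$. Integrate the assumed lower bound over $1/2<th(s)<1$. Since $m(\nu(s))\le ch(s)$ and $h_a\le h$, we get
\begin{equation}\label{e:G1}
G^1(x,z)\ge c\,V(\delta_D(x))\,V(\delta_D(z))\,\nu(s)/h(s).
\end{equation}

Let $x=\delta e_d$ with $\delta$ small. Lemma \ref{l:trunc} gives $\P_y(\tau_\HH>1)\asymp V(y_d)$ for $0<y_d\le1$. By the strong Markov property at $\tau_D$ and the L\'evy system formula,
\begin{equation}\label{e:IW}
cV(\delta)\ge\P_x(\tau_D<1,\ \tau_\HH>\tau_D+1)\ge c^{-1}\int_{(\HH\setminus\overline D)\cap B_1}V(y_d)\,P(x,y)\,dy,
\end{equation}
where $P(x,y)=\int_DG^1(x,z)\nu(z-y)dz$.

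Fix $y$ with $r=|\wt y|<r_0$ and $\eta/2<y_d<\eta$, where $\eta=\varphi(r)\le r/10$. Let $\delta<r/4$ and $\mathcal C=\{v:|\wt v|<v_d\}$. For $z\in\mathcal C$ with $2\delta<|z|<r$, we have $\delta_D(z)\asymp|z|\asymp|x-z|$ and $|z-y|\le3r$. So \eqref{e:G1} gives
\[
P(x,y)\ge cV(\delta)\nu(r)\int_{2\delta}^r\frac{-h'(s)}{h(s)^{3/2}}\,ds\ge cV(\delta)\nu(r)\big(V(r)-V(2\delta)\big).
\]
For $z\in y+\mathcal C$ with $4\eta<|z-y|<r/2$, we have $\delta_D(z)\asymp|z-y|$ and $|x-z|\asymp r$. So \eqref{e:G1} also gives
\[
P(x,y)\ge cV(\delta)\frac{\nu(r)}{h(r)}\int_{4\eta}^{r/2}\frac{-h'(s)}{h(s)^{1/2}}\,ds\ge cV(\delta)\frac{\nu(r)}{h(r)}\big(h(4\eta)^{1/2}-2h(r)^{1/2}\big).
\]
Since $V(0+)=0$, these two bounds together yield
\[
\liminf_{\delta\to0}\frac{V(y_d)P(x,y)}{V(\delta)}\ge c\,\frac{\nu(r)}{h(r)} .
\]
By Fatou's lemma and \eqref{e:IW}, $\int_0^{r_0}r^{d-2}\varphi(r)\nu(r)h(r)^{-1}dr<\infty$. Concavity gives $\varphi(r)\ge r\omega(r)/2$. Hence, by Fubini's theorem,
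\[
\int_0^{r_0}\log\frac{h(s)}{h(r_0)}\,d\omega(s)=\int_0^{r_0}\omega(r)\,\frac{-h'(r)}{h(r)}\,dr<\infty,
\]
which is {\bf (M)}.
\end{proof}

\section{Example}

\begin{example}
Let $\nu$ be strictly positive, with $\nu(r)=|B_r|^{-1}$ for $r\le1$. Up to a constant factor, this is the small jump kernel of the logarithmic Laplacian. Condition {\bf (U)} holds, and for $s\le1$,
\[
m(\nu(s))=d\log(1/s)+O(1),\qquad h_{\nu(s)}(\delta)=d\log_+(s/\delta)+O(1).
\]
A modulus equal to $(\log\log(1/s))^{-\gamma}$ near $0$ satisfies {\bf (M)} exactly when $\gamma>1$. So Theorem \ref{t:main} applies to boundaries much rougher than $C^{1,\mathrm{Dini}}$.

Substitute $a=\nu(s)$ in \eqref{e:main}. For $t\le T$ and $r=|x-y|\le1/2$ we obtain
\[
p_D(t,x,y)\asymp t\int_r^1\frac{s^{d(t-1)-1}\,ds}{\sqrt{1+t\log_+(s/\delta_D(x))}\,\sqrt{1+t\log_+(s/\delta_D(y))}} .
\]
Thus $p_D(t,x,x)$ is finite if and only if $t>1$, and the estimate is uniform across this critical time.

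Suppose that $\delta_D(x)=\delta_D(y)=\delta\le r\le1/2$. For fixed $t$, with constants depending on $t$,
\[
p_D(t,x,y)\asymp
\begin{cases}
\dfrac{r^{d(t-1)}}{1+\log(r/\delta)},&0<t<1,\\[10pt]
\log\dfrac{1+\log(1/\delta)}{1+\log(r/\delta)},&t=1,\\[10pt]
\dfrac1{\log(1/\delta)},&t>1.
\end{cases}
\]
For $t<1$ the decay at the boundary is governed by $\log(r/\delta)$, whereas \eqref{e:fact} would give $\log(1/\delta)$.
\end{example}

\end{document}
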